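# A Short Proof of an Explicit Upper Bound for the Rank of $J_0(q)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that

$$\sum_{f\in S_2(q)^*}\mathrm{ord}_{s=\frac12}L(f,s)\le 6\,|S_2(q)^*|$$

for all large primes $q$, where $S_2(q)^*$ is the set of primitive forms of weight 2 and level $q$. This contains the theorem of Kowalski and Michel, whose constant is $6.5$. We mollify the $k$-th central derivative with a mollifier built from the same Mellin kernel. The resulting symmetry gives an estimate uniform in $k$, which replaces both the explicit formula and the density theorems for the zeros of $L(f,s)$.

## 1 Introduction

Kowalski and Michel proved in [KM1] that the analytic rank of $J_0(q)=\mathrm{Jac}\,X_0(q)$, for $q$ prime, is at most a constant times its dimension. In [KM2] they showed that the constant $6.5$ is admissible when $q$ is large. The ratio is expected to tend to $\frac12$ [Br]. This note reaches the result of [KM2] by a much shorter route.

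**Theorem 1** *If $q$ is a sufficiently large prime and $J_0(q)$ satisfies the Birch and Swinnerton-Dyer conjecture, then*

$$\mathrm{rank}\,J_0(q)\le 6\dim J_0(q).$$

The $L$-function of $J_0(q)$ is the product of the $L(f,s)$ over $S_2(q)^*$, and $|S_2(q)^*|=\dim J_0(q)$ (Eichler–Shimura). Theorem 1 therefore follows from the next statement, which is unconditional.

**Theorem 2** *Let $r_f=\mathrm{ord}_{s=\frac12}L(f,s)$. Every sufficiently large prime $q$ satisfies*

$$\sum_{f\in S_2(q)^*}r_f\le 6\,|S_2(q)^*|.$$

The proof in [KM2] combines the explicit formula, two density theorems for zeros near the critical line, cancellation in sums of Kloosterman sums, and a machine computation. Heath-Brown and Michel [HM] extended the work of [KM1] to show that large ranks are exponentially rare.

The closest work to ours is that of Kowalski, Michel and VanderKam [KMV], who obtain the much better constant $1.1891$. In analogy with Conrey's work on Riemann's $\xi$-function [Co], they show that the $k$-th central derivative vanishes for a proportion $O(k^{-2})$ of the forms of the relevant sign. We take the use of high derivatives from them. Since their $k$ is fixed, they also need a bound for the mean of $r_f^2$, which again rests on a density theorem. The idea of avoiding such a bound by letting $k$ grow appears in the preprint [OA], on quadratic twists of an elliptic curve. There the derivative is cut into pieces with separate mollifiers, and the constants are not explicit.

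What is new here is the choice of mollifier and the use of its symmetry. We write the derivative as $\int L(f,\frac12+s)\,d\nu(s)$, for a complex measure $\nu$ of mass 1, and multiply it by $\int L(f,\frac12+s)^{-1}d\nu(s)$. With $R=L(f,\frac12+\alpha)/L(f,\frac12+\beta)$, the product is

$$1+\frac12\iint (R+R^{-1}-2)\,d\nu(\alpha)\,d\nu(\beta).$$

The integrand vanishes to second order on the diagonal $\alpha=\beta$, and the measure concentrates there as $k$ grows. Schwarz's lemma then gives the saving $k^{-2}$ in mean square, for all $k\ge3$ at once. Writing mollified moments as integrals of ratios is itself a familiar device; see [KMV], [CS], [Yo].

In harmonic average, the proof uses only standard facts on primitive forms and on $\zeta(s)$. To remove the harmonic weight we quote one further result, the third moment of $L(\mathrm{Sym}^2f,1)$. It is stated in Appendix A.

**Conventions.** The prime $q$ is always large, and implied constants are absolute. We write $x_+=\max(x,0)$, and $\int_{(\eta)}$ for an integral upwards along $\mathrm{Re}\,s=\eta$. For a sequence $g=(g_n)_{n\ge1}$ we put $\|g\|^2=\sum|g_n|^2$. The sequence $(1,0,0,\dots)$ is denoted by $\delta$.

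## 2 Obtaining the constant

Put $Q=\sqrt q/(2\pi)$ and $\ell=\log Q$, and let $\chi$ be the trivial character modulo $q$. Write $f(z)=\sum\lambda_f(n)\sqrt n\,e^{2i\pi nz}$ for $f\in S_2(q)^*$. We use the following standard facts [IK, Ch. 14].

The function $\lambda_f$ is multiplicative, $|\lambda_f(n)|\le\tau(n)$, and

$$\lambda_f(p)\lambda_f(p^j)=\lambda_f(p^{j+1})+\chi(p)\lambda_f(p^{j-1})\qquad(j\ge1).\tag{1}$$

Thus $L(f,s)=\sum\lambda_f(n)n^{-s}=\prod_p(1-\lambda_f(p)p^{-s}+\chi(p)p^{-2s})^{-1}$. The function

$$\xi_f(s)=Q^s\,\Gamma(1+s)\,L(f,\tfrac12+s)$$

is entire, bounded in vertical strips, and either even or odd. Necessarily $\xi_f(-s)=(-1)^{r_f}\xi_f(s)$.

By the Phragmén–Lindelöf principle, $\xi_f(s)\ll Q^3$ for $|\mathrm{Re}\,s|\le3$. Also $|\xi_f(1)|\gg1$. Jensen's formula in the disc $|s-1|\le2$ gives $2^{r_f}\ll Q^3$, so there is an absolute constant $K$ with

$$r_f\le K\ell.\tag{2}$$

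The primitive forms are orthogonal for the Petersson product $(f,g)=\int_{\Gamma_0(q)\backslash\mathbf H}f\bar g\,dx\,dy$. We set $\omega_f=1/(4\pi(f,f))$, and write $\sum^h_f$ for a sum over $S_2(q)^*$ with the weight $\omega_f$.

### 2.1 Step 1: reduction to a harmonic count

For an integer $k\ge3$, let

$$P_k=\sum_{\substack{r_f>k\\ r_f\equiv k\ (\mathrm{mod}\ 2)}}\omega_f.$$

**Theorem 3** *We have $P_k\ll k^{-2}$, uniformly in $k\ge3$ and $q$. For each fixed $k\ge3$,*

$$\limsup_{q\to\infty}P_k\le\frac{3}{2(2k+1)^2}.$$

We first deduce Theorem 2. Let $\Phi(r)=(r-4)_+^{3/2}$ and $d_k=\Phi(k+2)-\Phi(k)$. Then $d_3=1$ and $0\le d_k\le3(k+\frac12)^{1/2}$. Telescoping gives

$$\sum\nolimits^h_f\Phi(r_f)=\sum_{k\ge3}d_kP_k.$$

The terms on the right are $O(k^{-3/2})$ uniformly in $q$, so we may take upper limits term by term:

$$\limsup_{q\to\infty}\sum\nolimits^h_f\Phi(r_f)\le\frac3{98}+\frac98\sum_{k\ge4}(k+\tfrac12)^{-3/2}\le\frac3{98}+\frac98<\frac65.$$

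Here the sum over $k$ is at most $\int_4^\infty x^{-3/2}dx=1$, by convexity.

Appendix A gives

$$\sum\nolimits^h_f\omega_f^{-3}\sim\kappa\,|S_2(q)^*|^3,\qquad\kappa=\frac{\zeta(2)^3\zeta(3)}{\zeta(6)}<5.5.\tag{3}$$

By Hölder's inequality, for large $q$,

$$\Big(\sum_f(r_f-4)_+\Big)^3\le\Big(\sum\nolimits^h_f\omega_f^{-3}\Big)\Big(\sum\nolimits^h_f\Phi(r_f)\Big)^2\le5.5\cdot1.44\,|S_2(q)^*|^3<8\,|S_2(q)^*|^3.$$

Since $r_f\le4+(r_f-4)_+$, Theorem 2 follows.

It remains to prove Theorem 3. By (2), we may assume from now on that $3\le k\le K\ell$.

### 2.2 Step 2: the derivative and its mollifier

Define

$$d\nu(s)=\frac1W\,Q^s\,\Gamma(1+s)\,\frac{ds}{2i\pi\,s^{k+1}},\qquad W=\frac1{k!}\int_0^\infty(\ell+\log x)_+^k\,e^{-x}dx.$$

Euler's integral for $\Gamma$ and the formula

$$\frac1{2i\pi}\int_{(\eta)}e^{xs}\frac{ds}{s^{m+1}}=\frac{x_+^m}{m!}\qquad(\eta>0,\ m\ge1,\ x\in\mathbf R)\tag{4}$$

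show that $\int_{(\eta)}d\nu=1$ for every $\eta>0$. Keeping only $x\ge1$ in the integral gives $W\ge\ell^k/(e\,k!)$. For fixed $k$ we have $W\sim\ell^k/k!$.

We put

$$A_f=\int_{(1)}L(f,\tfrac12+s)\,d\nu(s),\qquad M_f=\int_{(1)}L(f,\tfrac12+s)^{-1}\,d\nu(s).$$

To expand their product, let $\alpha,\beta$ have positive real parts. For each prime $p$, write $u=p^{-1/2-\alpha}$ and $v=p^{-1/2-\beta}$, and set

$$b_p(0)=1+\chi(p)v(v-u),\qquad b_p(j)=(u-v)(1-\chi(p)uv)\,u^{j-1}\quad(j\ge1).$$

For $n=\prod_pp^{j_p}$, define

$$c_n(\alpha,\beta)=\prod_{\text{all }p}b_p(j_p),\qquad a_n=\int_{(\eta)}\int_{(\eta)}c_n(\alpha,\beta)\,d\nu(\alpha)\,d\nu(\beta).\tag{5}$$

Each $c_n$ is holomorphic, and bounded when $\mathrm{Re}\,\alpha$ and $\mathrm{Re}\,\beta$ stay away from $0$. Hence $a_n$ does not depend on $\eta>0$. Complex conjugation shows that $a_n$ is real. We write $c(\alpha,\beta)$ and $a$ for these sequences, neither of which depends on $f$. Note that $c(\beta,\beta)=\delta$.

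**Proposition 1** *For every $f\in S_2(q)^*$ we have $A_fM_f=\sum_na_n\lambda_f(n)$. This quantity is zero if $r_f>k$ and $r_f\equiv k\pmod2$.*

This and the next three propositions are proved in Section 3.

### 2.3 Step 3: the large sieve

**Proposition 2** *If $N>0$ and $\sum n^2|g_n|^2<\infty$, then*

$$\sum\nolimits^h_f\Big|\sum_ng_n\lambda_f(n)\Big|^2\le\Big(1+\frac N{Q^2}\Big)\sum_n\Big(1+\frac nN\Big)^2|g_n|^2.$$

Inequalities of this type go back to Deshouillers and Iwaniec [DI]. We include a proof, which follows the classical unfolding and counting argument found in [Iw, Ch. 2–3].

### 2.4 Step 4: the size of the coefficients

**Proposition 3** *Uniformly for $3\le k\le K\ell$,*

$$\|a-\delta\|\ll\frac1k,\qquad\|(na_n)\|\ll\frac{Q^2}{\ell^2}.$$

**Proposition 4** *For fixed $k\ge3$,*

$$\lim_{q\to\infty}a_1=\frac{2k+1}{2(k+1)},\qquad\lim_{q\to\infty}\sum_{n\ge2}a_n^2\le\frac3{8(k+1)^2}.$$

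### 2.5 Step 5: conclusion

Let $\theta$ be $1$ or $a_1$, and put $g=a-\theta\delta$. By Proposition 1, every form counted in $P_k$ satisfies $\sum g_n\lambda_f(n)=-\theta$.

Take $N=Q^2/\ell$. Proposition 3 gives $\theta\ll1$ and $\|(ng_n)\|/N\ll1/\ell$. Proposition 2 and the triangle inequality therefore give

$$|\theta|\,P_k^{1/2}\le(1+\ell^{-1})^{1/2}\big(\|a-\theta\delta\|+O(\ell^{-1})\big).$$

1. With $\theta=1$, Proposition 3 gives $P_k^{1/2}\ll k^{-1}+\ell^{-1}\ll k^{-1}$.

2. With $\theta=a_1$ and $k$ fixed, Proposition 4 gives
$$\limsup_{q\to\infty}P_k\le\frac3{8(k+1)^2}\cdot\frac{4(k+1)^2}{(2k+1)^2}=\frac3{2(2k+1)^2}.$$

These are the two assertions of Theorem 3.

**Remark.** Proposition 2 with $g=\delta$ and $N=Q$ gives $\sum^h_f1\le1+o(1)$. Without using (3), we thus obtain

$$\sum\nolimits^h_fr_f\le4\sum\nolimits^h_f1+2\sum_{k\ge3}P_k\le4.25+o(1).$$

This contains the harmonic form of the result, [KM2, Theorem 3].

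## 3 Proofs of the intermediate statements

### 3.1 Proposition 1

Applying (1) and collecting the coefficient of each $\lambda_f(p^j)$, we find

$$\big(1-\lambda_f(p)v+\chi(p)v^2\big)\sum_{j\ge0}\lambda_f(p^j)u^j=\sum_{j\ge0}b_p(j)\lambda_f(p^j).$$

For $\mathrm{Re}\,\alpha=\mathrm{Re}\,\beta=1$, we multiply over $p$ and obtain

$$\frac{L(f,\frac12+\alpha)}{L(f,\frac12+\beta)}=\sum_nc_n(\alpha,\beta)\lambda_f(n).$$

On these lines $\sum|c_n|\tau(n)=\prod_p(1+O(p^{-3/2}))\ll1$. Termwise integration is therefore allowed, and it gives the first assertion.

If $r_f>k$ and $r_f\equiv k\pmod2$, then $\xi_f(s)s^{-k-1}$ is entire and odd. Moving the contour to the imaginary axis gives

$$A_f=\frac1{2i\pi W}\int_{(0)}\frac{\xi_f(s)}{s^{k+1}}\,ds=0.\qquad\square$$

### 3.2 Proposition 2

For $z=x+iy\in\mathbf H$ and $Y>0$, let $m(z)$ count the cosets $\gamma\in\Gamma_\infty\backslash\Gamma_0(q)$ with $\mathrm{Im}\,\gamma z>Y$. Here $\Gamma_\infty$ is the stabilizer of $\infty$. We claim that

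$$m(z)\le1+\frac\pi{qY}.\tag{6}$$

A coset is determined by its coprime lower row $\pm(C,D)$. The cosets counted therefore give $2m(z)$ vectors $\pm(Cz+D)$ with distinct arguments. They belong to the lattice $qz\mathbf Z+\mathbf Z$, of covolume $qy$, and to the disc of area $\pi y/Y$ about $0$.

If $m(z)\ge2$, order these vectors by argument. Consecutive vectors form, with $0$, a set of $2m(z)$ non-degenerate lattice triangles in the disc, with disjoint interiors. Each has area at least $qy/2$. Hence $m(z)qy\le\pi y/Y$, which proves (6).

Now let $\phi_f$ be the complex conjugate of $\sum g_n\lambda_f(n)$, and put

$$T=\sum\nolimits^h_f|\phi_f|^2,\qquad B_n=\sum\nolimits^h_f\phi_f\lambda_f(n),\qquad F=\sum\nolimits^h_f\phi_f\,f.$$

Orthogonality gives $4\pi(F,F)=T$. By Parseval's identity, unfolding and (6),

$$\sum_n|B_n|^2e^{-4\pi nY}=4\pi\int_Y^\infty\!\!\int_0^1|F|^2dx\,dy=4\pi\int_{\Gamma_0(q)\backslash\mathbf H}m\,|F|^2dx\,dy\le\Big(1+\frac\pi{qY}\Big)T.$$

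Set $Y=t/(4\pi N)$ and integrate against $te^{-t}dt$ over $t>0$. This yields

$$\sum_n|B_n|^2(1+n/N)^{-2}\le(1+N/Q^2)\,T.$$

Since $T=\sum g_nB_n$, the Cauchy–Schwarz inequality completes the proof. $\square$

### 3.3 Proposition 3

The arithmetic needed for this proposition and the next is contained in one Euler product.

**Lemma 1** *If $\alpha,\beta,\alpha',\beta'$ have positive real parts, then*

$$c_1(\alpha,\beta)=E_1\,\frac{\zeta(1+2\beta)}{\zeta(1+\alpha+\beta)},$$

$$\sum_nc_n(\alpha,\beta)c_n(\alpha',\beta')=E_2\,\frac{\zeta(1+2\beta)\,\zeta(1+2\beta')\,\zeta(1+\alpha+\alpha')\,\zeta(1+\beta+\beta')}{\zeta(1+\alpha+\beta)\,\zeta(1+\alpha'+\beta')\,\zeta(1+\alpha+\beta')\,\zeta(1+\alpha'+\beta)}.$$

*The factors $E_1,E_2$ are $O(1)$. They tend to $1$ when $q\to\infty$ and the variables tend to $0$.*

*Proof.* The sum is an absolutely convergent Euler product. For $p\ne q$, its factor is

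$$\sum_{j\ge0}b_p(j)b'_p(j)=1+v^2-uv+v'^2-u'v'+(u-v)(u'-v')+O(p^{-2}),$$

where the accents refer to $\alpha',\beta'$. The factor of the quotient of zeta functions has the same expansion, and its modulus is bounded below. So the factors of $E_2$ are $1+O(p^{-2})$ for $p\ne q$, and the factor at $q$ is $1+O(q^{-1})$.

For fixed $p$, both local factors equal $1$ when all the variables vanish. Dominated convergence gives $E_2\to1$. The same argument applies to $c_1=\prod_pb_p(0)$. $\square$

Put $\sigma=k/\ell$, so that $0<\sigma\le K$ and $Q^\sigma=e^k$.

**The ratio.** The classical bounds for $\zeta$ and $1/\zeta$ on and to the right of the line $1$ [Ti, Ch. 3] imply

$$|s\zeta(1+s)|^{\pm1}\ll(1+|s|)^2\qquad(\mathrm{Re}\,s>0).$$

Let $H=(1+|\alpha|)^8(1+|\beta|)^8$. Lemma 1 with $\alpha'=\bar\alpha$ and $\beta'=\bar\beta$ shows that, for $\mathrm{Re}\,\alpha,\mathrm{Re}\,\beta\in[\sigma/2,2\sigma]$,

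$$\|c(\alpha,\beta)\|\ll\frac{|\alpha+\beta|\,|\alpha+\bar\beta|}{|\beta|\,\sigma}\,H\ll\Big(1+\frac{|\alpha-\beta|}\sigma\Big)^2H.\tag{7}$$

The second step uses $|\alpha+\beta|\le2|\beta|+|\alpha-\beta|$ and $|\alpha+\bar\beta|\le4\sigma+|\alpha-\beta|$.

**The symmetry.** Let

$$S(\alpha,\beta)=c(\alpha,\beta)+c(\beta,\alpha)-2\delta.$$

This vanishes at $\alpha=\beta$. Its $\alpha$-derivative there is $\frac d{d\beta}c(\beta,\beta)$, which also vanishes. We deduce that

$$\|S(\alpha,\beta)\|\ll\frac{|\alpha-\beta|^2}{\sigma^2}\,H\qquad(\mathrm{Re}\,\alpha=\mathrm{Re}\,\beta=\sigma).\tag{8}$$

Indeed, for $|\alpha-\beta|\ge\sigma/2$ this follows from (7). In the disc $|\alpha-\beta|\le\sigma/2$, the bound (7) gives $\|S\|\ll H$, and $H$ varies only by a bounded factor. There (8) is Schwarz's lemma for a double zero, applied to $\alpha\mapsto\sum g_nS_n(\alpha,\beta)$ for each finitely supported $g$ with $\|g\|=1$.

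**The measure.** We have $W\ge\ell^k/(e\,k!)$ and $e^kk!\ll k^{k+1/2}$. Hence, on the line $\mathrm{Re}\,s=\sigma+j$ with $j\in\{0,1\}$,

$$|d\nu(s)|\ll Q^j\sqrt k\,\frac{\sigma^k}{|s|^{k+1}}\,|\Gamma(1+s)|\,|ds|.\tag{9}$$

For $j=0$, write $s=\sigma(1+it/\sqrt k)$. The function $(1+|s|)^8\Gamma(1+s)$ is bounded for $0\le\mathrm{Re}\,s\le K$, so

$$(1+|s|)^8|d\nu(s)|\ll\frac{dt}{(1+t^2/k)^{(k+1)/2}}\ll\frac{dt}{(1+t^2)^2}.\tag{10}$$

The last step is Bernoulli's inequality $(1+t^2/k)^{(k+1)/4}\ge1+t^2/4$, valid because $k\ge3$.

**The first estimate.** Take $\eta=\sigma$ in (5). Both variables are integrated against the same measure of mass 1, so $2(a-\delta)=\iint S\,d\nu\,d\nu$. Minkowski's inequality, (8) and (10) give

$$\|a-\delta\|\ll\frac1k\iint_{\mathbf R^2}\frac{(t-t')^2}{(1+t^2)^2(1+t'^2)^2}\,dt\,dt'\ll\frac1k.$$

**The second estimate.** Take $\eta=1+\sigma$ in (5). Now $|u|=|v|=p^{-3/2-\sigma}$, so

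$$\sum_nn^2|c_n|^2=\prod_p\sum_{j\ge0}p^{2j}|b_p(j)|^2\le\prod_p\big(1+4p^{-1-2\sigma}+O(p^{-2})\big)\ll\zeta(1+2\sigma)^4\ll\sigma^{-4}.$$

By (9), the total variation of $\nu$ on this line is $\ll Q\sqrt k\,(\sigma/(1+\sigma))^k$. Minkowski's inequality gives

$$\|(na_n)\|\ll\frac{Q^2k}{\sigma^2}\Big(\frac\sigma{1+\sigma}\Big)^{2k}\le\frac{Q^2}{\ell^2}\,k^3\Big(\frac K{1+K}\Big)^{2k-4}\ll\frac{Q^2}{\ell^2}.\qquad\square$$

### 3.4 Proposition 4

Take $\eta=\sigma$ in (5). Then $a_1$ is a double integral and $\sum_{n\ge2}a_n^2$ is a fourfold integral. Substitute

$$(\alpha,\beta,\alpha',\beta')=\ell^{-1}(z,w,z',w'),$$

so that the new variables lie on the fixed line of real part $k$. As $q\to\infty$, the density of $d\nu$ tends to that of

$$d\nu_0(z)=k!\,e^z\frac{dz}{2i\pi z^{k+1}}.$$

By Lemma 1, $c_1(\alpha,\beta)\to(z+w)/(2w)$ and

$$\sum_{n\ge2}c_n(\alpha,\beta)c_n(\alpha',\beta')\to\frac{(z+w)(z'+w')}{4ww'}\left(\frac{(z+w')(z'+w)}{(z+z')(w+w')}-1\right)=\frac{h(z,w)\,h(z',w')}{(z+z')(w+w')},$$

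where $h(z,w)=(z^2-w^2)/(2w)$. The bounds (7) and (10), with the Cauchy–Schwarz inequality in $n$, provide integrable majorants independent of $q$. We may therefore pass to the limit under the integrals.

By (4),

$$\int_{(k)}z^je^{(x-1)z}\,d\nu_0(z)=\frac{k!}{(k-j)!}\,x_+^{k-j}\qquad(j=-1,0,1,2).\tag{11}$$

Taking $x=1$ gives $a_1\to\frac12\big(\frac k{k+1}+1\big)$, which is the first assertion.

For the second, we separate the variables by writing

$$\frac1{(z+z')(w+w')}=\int_{-\infty}^1\int_{-\infty}^1e^{(x-1)(z+z')+(y-1)(w+w')}\,dx\,dy.$$

All the integrals converge absolutely, since $k\ge3$. Applying (11) to $h=\frac12(z^2w^{-1}-w)$, we obtain

$$\lim_{q\to\infty}\sum_{n\ge2}a_n^2=\frac{k^2I_k}{4(k+1)^2},\qquad I_k=\int_0^1\!\!\int_0^1\big((k-1)x^{k-2}y^{k+1}-(k+1)x^ky^{k-1}\big)^2dx\,dy.$$

Expanding the square gives

$$I_k=\frac{(k-1)^2}{4k^2-9}-\frac{(k+1)(k-3)}{4k^2-1}=\frac{24k^2-16k-28}{16k^4-40k^2+9}\le\frac{24k^2-60}{16k^4-40k^2}=\frac3{2k^2}.\qquad\square$$

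## A Proof of formula (3)

We quote the following theorem. The integral moments of the symmetric square at $1$ are due to Royer [Ro]. The form given here is a special case of Cogdell and Michel's result [CM, Theorem 1.3], which is unconditional for the symmetric square.

**Theorem 4** *As $q\to\infty$ through the primes,*

$$\sum\nolimits^h_fL(\mathrm{Sym}^2f,1)^3\longrightarrow\prod_p\int_{SU(2)}\det\big(1-p^{-1}\mathrm{Sym}^2g\big)^{-3}dg,$$

*where $dg$ is the Haar probability measure.*

The Rankin–Selberg formula for the Petersson norm reads

$$\omega_f^{-1}=\frac q{12}\,\frac{L(\mathrm{Sym}^2f,1)}{\zeta(2)},$$

and $|S_2(q)^*|\sim q/12$. Hence the asymptotic formula (3) holds with $\kappa=\prod_p\kappa_p$, where

$$\kappa_p=\int_{SU(2)}\left(\frac{1-p^{-2}}{\det(1-p^{-1}\mathrm{Sym}^2g)}\right)^3dg=\int_{SU(2)}\Big(\sum_{j\ge0}p^{-j}\,\mathrm{tr}\,\mathrm{Sym}^{2j}g\Big)^3dg.$$

By the Clebsch–Gordan rule, $\kappa_p$ is the sum of $p^{-j_1-j_2-j_3}$ over the triples of non-negative integers that satisfy the triangle inequalities. Each such triple is, in exactly one way, a combination of $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ with non-negative integer coefficients, plus either $(0,0,0)$ or $(1,1,1)$. Thus $\kappa_p=(1+p^{-3})(1-p^{-2})^{-3}$, and

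$$\kappa=\frac{\zeta(2)^3\zeta(3)}{\zeta(6)}<1.65^3\cdot1.21<5.5.\qquad\square$$
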